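\documentclass{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{innermain}{Theorem}
\newenvironment{mainteo}[1]{\renewcommand\theinnermain{#1}\innermain}{\endinnermain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem*{oss*}{Remark}
\newtheorem{ex}[teo]{Example}

\newcommand{\C}{\mathbb{C}_\infty}
\newcommand{\K}{K_\infty}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Zer}{\mathcal{Z}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}

\title{The zeros of Pellarin zeta functions on curves over finite fields}
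\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pellarin zeta functions are entire functions on a curve over $\F_q$, punctured at a rational point, which interpolate Goss zeta values. In weight $1$ their zeros are described by Ferraro's functional identity.

We prove a Riemann hypothesis for these functions in every positive weight, for every genus $g$, every $q$ and every ideal class. All but finitely many zeros are simple and real, and their valuations form a geometric progression which does not depend on the curve. In weight $n\equiv1\bmod(q-1)$, on a curve with at least $2g$ rational points, every zero is simple. The proof uses the connectedness of the Hilbert class curve to carry Sheats' theorem from one ideal class to all the others, although the combinatorial statement behind that theorem fails in the presence of Weierstrass gaps.
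\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Let $X$ be a smooth, projective, geometrically irreducible curve of genus $g$ over a finite field $\F_q$ of characteristic $p$, and let $\infty\in X(\F_q)$. We write $A$ for the ring of functions regular away from $\infty$, $K$ for its field of fractions, and $H$ for its Hilbert class field. We fix a uniformizer $u\in K$ at $\infty$, so that the completion of $K$ is $\K=\F_q((u))$. The completed algebraic closure of $\K$ is denoted by $\C$, and its valuation by $v$, with $v(u)=1$. We set $\deg=-v$, and call $a\in K^\times$ \emph{monic} if $\langle a\rangle:=u^{\deg a}a$ is congruent to $1$ modulo $u$.
\vspace{4mm}

\noindent\textbf{Goss zeta functions and their zeros.} For $s=(x,y)\in\C^\times\times\Z_p$ and $a$ monic, Goss defines $a^s:=x^{\deg a}\langle a\rangle^y$. An integer $n$ is identified with $(u^{-n},n)$. The partial zeta function of a nonzero ideal $I<A$ is
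\[Z_I(s):=\sum_{j\geq0}\ \sum_{\substack{a\in I\text{ monic}\\ \deg a=j}}a^{-s}.\]
In this setting, a Riemann hypothesis is the statement that for fixed $y$ all but finitely many zeros have distinct valuations, so that they are simple and lie on the ``real line'' $\K$ (see \cite{Goss2000}). For $A=\F_q[\theta]$ this holds with no exceptional zeros, by work of Wan \cite{Wan} and Diaz-Vargas \cite{DV} when $q=p$, and of Sheats \cite{Sheats} in general. In higher genus, B\"ockle \cite{Boeckle} treated one elliptic curve over $\F_2$, and Qiu \cite{Qiu} obtained results of this kind when $q=p$ or $g\leq(p+q)/2$. Kramer-Miller and Upton \cite{KU} settled the case of the zeta function of all ideals of an ordinary curve.
\vspace{4mm}

\noindent\textbf{Zeta functions over curves.} Following Pellarin \cite{Pel12,Pel26}, one can add a variable on the curve, and consider
\[\zeta_I(s):=\sum_{j\geq0}\ \sum_{\substack{a\in I\text{ monic}\\ \deg a=j}}a^{-s}\otimes a,\qquad\text{that is}\qquad \zeta_I(s)(P)=\sum_a a(P)\,a^{-s}.\]
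This is an entire function of $P\in X(\C)\setminus\{\infty\}$. If $\Xi$ is the point given by the inclusion $A\subseteq\C$, the value of $\zeta_I(n)$ at the Frobenius twist $\Xi^{(k)}$ is $Z_I(n-q^k)$. We call a weight $n\geq1$ \emph{critical} if $n\equiv1\bmod(q-1)$. In that case the points $\Xi^{(k)}$ with $q^k>n$ are zeros of $\zeta_I(n)$, the \emph{trivial} ones.

Extending \cite{Pel12} and \cite{GP} to every genus, Ferraro \cite{Ferraro} proved a functional identity for $\zeta_I(1)$. It leaves exactly $g$ nontrivial zeros, and it provides an analogue of Riemann's function $\xi$ (see \cite{Pel26}). It is natural to ask where the zeros lie in the other weights, and whether they are simple. In genus $0$, zeros of Pellarin $L$-series are studied in \cite{ANT} and \cite{NP}. We know of no such results in positive genus beyond weight $1$.
\vspace{4mm}

\noindent\textbf{The obstruction.} Sheats' proof shows that the multinomial expansion of a power sum has a unique term of least valuation. On a curve, the Weierstrass gaps of $I$ change the valuations of the terms. Uniqueness survives when $q=p$ and for some special gap sequences (see \cite{Qiu,Matsuzuki}). In general it is false, and the leading terms can cancel (Example \ref{tie}). Our main task is to bound this cancellation.

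\subsection{The results}

The function $\zeta_I(s)$ vanishes on the divisor $I$. By its \emph{zeros} we mean the points of the effective divisor $\Zer_I(s):=\Div(\zeta_I(s))-I$. The \emph{depth} of a point $P\neq\infty$ in the residue disc $\D$ of $\infty$ is $v(u(P))$. For instance, $\Xi^{(k)}$ has depth $q^k$.

\begin{mainteo}{A}[Theorem \ref{RH}]\label{A}
For every $n\geq1$ there is a positive integer $\lambda_n\equiv n\bmod(q-1)$, depending only on $q$ and $n$, with the following property. For every pointed curve $(X,\infty)$ over $\F_q$, every nonzero ideal $I<A$ and all $k\gg0$, the function $\zeta_I(n)$ has exactly one zero of depth $\lambda_nq^k$. This zero is simple and $\K$-rational, and $\zeta_I(n)$ has only finitely many other zeros.
\end{mainteo}

One consequence is that $\zeta_I(n)$ is a rational multiple of $\zeta_I(1)$ only in the critical weights (Corollary \ref{converse}). In those weights we can control the remaining zeros too, uniformly in $n$.

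\begin{mainteo}{B}[Theorem \ref{critical}]\label{B}
Let $n$ be critical and let $I<A$ be any nonzero ideal.
\begin{enumerate}
\item Suppose that $X$ has a non-special divisor of degree $g-1$, which is always true if $q\geq5$. Then all the trivial zeros of $\zeta_I(n)$ are simple. The nontrivial zeros form an $H$-rational divisor of degree $g+b_n$, where $b_n$ depends only on $q$ and $n$, and at least $b_n$ of them are simple.
\item If $\#X(\F_q)\geq2g$, then every zero of $\zeta_I(n)$ is simple.
\end{enumerate}
\end{mainteo}

Theorem \ref{A} rests on the following comparison with the projective line. It shows that, at positive integers, the large Newton slopes of every partial zeta function are those found in \cite{KU} for ordinary curves.

\begin{mainteo}{C}[Theorem \ref{defect}]\label{C}
Fix $n\geq1$ and a nonzero ideal $I<A$ of degree $d$. The difference
\[v\Bigg(\sum_{\substack{a\in I\text{ monic}\\ \deg a=m+d+g}}a^{-n}\Bigg)-v\Bigg(\sum_{\substack{a\in\F_q[\theta]\text{ monic}\\ \deg a=m}}a^{-n}\Bigg)\]
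is finite and constant for $m\gg0$. In particular, up to finitely many exceptions, the zeros of $x\mapsto Z_I(x,n)$ are simple, lie in $\K$, and have the same valuations as for $\F_q[\theta]$.
\end{mainteo}

The idea is as follows. The normalized power sums of all the ideal classes are values of one rational function on $\Y\times\Y$, where $\Y$ is the curve with function field $H$. Their rate of decay is the order of this function along a divisor $\Y\times\{o\}$. That divisor is irreducible, so the rate can be computed in any one class, and we choose a class without gaps. Interpolations of this type go back to Anderson and Thakur \cite{AT}, and appear in higher genus in \cite{Anderson} and \cite{CNP}. As far as we know, their use to compare ideal classes is new.

For ideals without gaps, which we call \emph{regular}, and for $q=p$, the valuations of the power sums are known at every exponent. We deduce the following.

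\begin{mainteo}{D}[Theorem \ref{all exponents}]\label{D}
Suppose that $I$ is regular or that $q=p$, and let $s=(x,y)$ with $-y\notin\N$. All but finitely many zeros of $\zeta_I(s)$ are simple and have distinct depths. If $I$ is regular and $v(x)<0$, this holds for all the zeros in $\D$, and there are exactly $g$ zeros outside $\D$.
\end{mainteo}

Finally, Pellarin \cite{Pel26} records Goss's wish to deduce the formula of Carlitz for $Z_{\F_q[\theta]}(q-1)$ from some functional equation. Our estimates give an elementary equation with this property. Let $\sum_i\epsilon_iw^{q^i}$ be the exponential of the lattice $I$.

\begin{mainteo}{E}[Theorem \ref{FE}]\label{E}
For all $s=(x,y)$ with $y\neq1$ we have $\sum_{i\geq0}\epsilon_iZ_I(s-q^i)=0$.
\end{mainteo}

\begin{oss*}
These results fall short of the two main conjectures in the subject. We do not prove Goss's Riemann hypothesis for the zeta function of all ideals of a non-ordinary curve. For irregular ideals and $q\neq p$, our method only reaches integral weights. Moreover, Theorem \ref{E} is a difference equation, and not a symmetry between $s$ and $1-s$.
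\end{oss*}

In Section \ref{notation} we fix the notation. Section \ref{chains} contains the combinatorics of power sums, and Section \ref{interpolation} the proof of Theorem \ref{C}. We prove Theorems \ref{A} and \ref{D} in Section \ref{zeros}, Theorem \ref{B} in Section \ref{section critical}, and Theorem \ref{E} in Section \ref{section FE}.

\section{Notation and preliminary facts}\label{notation}

Throughout, $I<A$ is a nonzero ideal of degree $d$, also viewed as an effective divisor.
\begin{itemize}
\item[-] We fix an $\F_q$-basis $a_0,a_1,\dots$ of $I$ made of monic elements of degrees $j_0<j_1<\cdots$. By Riemann--Roch, $j_m=m+d+g$ for $m\geq g$. We call $I$ \emph{regular} if this holds for all $m\geq0$, that is, if $h^0((d+g-1)\infty-I)=0$. Thus regular ideals exist exactly when $X$ has a non-special divisor of degree $g-1$.
\item[-] $I_m$ is the span of $a_0,\dots,a_{m-1}$, and $I_m^+:=a_m+I_m$ is the set of monic elements of degree $j_m$. We set $S_m(s):=\sum_{a\in I_m^+}a^{-s}$ and $s_m:=S_m(1)$.
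\item[-] For $s=(x,y)$ we set $\sigma:=-v(x)$, so that $v(a^{-s})=\sigma\deg a$. If $s=n$, then $\sigma=n$.
\item[-] The twist $(\cdot)^{(k)}$ of points, divisors and functions raises their coefficients to the power $q^k$. For $h=\sum c\otimes a\in\C\otimes A$ we have $h^{(k)}=\sum c^{q^k}\otimes a$ and $h(\Xi^{(i)})=\sum c\,a^{q^i}$.
\item[-] $\A$ is the Jacobian of $X$, and $\N$ contains $0$.
\end{itemize}

For a finite $\F_q$-subspace $\Lambda\subseteq\C$ we define
\[e_\Lambda(w):=w\prod_{a\in\Lambda\setminus\{0\}}\Big(1-\frac wa\Big),\qquad \pi_\Lambda(l):=\sum_{a\in\Lambda\setminus\{0\}}a^{-l},\qquad p_k(\Lambda):=-\pi_\Lambda(q^k-1).\]
The polynomial $e_\Lambda$ is $\F_q$-linear, and $\sum_{a\in\Lambda}(w-a)^{-1}=e_\Lambda(w)^{-1}$. We give $p_k$ weight $q^k-1$. We call a polynomial \emph{universal} if it has coefficients in $\F_p$ and does not depend on $\Lambda$.

\begin{lemma}\label{subspace}
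Let $\Lambda$ have dimension $m+1$.
\begin{enumerate}
\item $\pi_\Lambda(0)=-1$, and $\pi_\Lambda(-l)=0$ for $0<l<q^{m+1}-1$.
\item The coefficient of $w^{q^k}$ in $e_\Lambda$, and $\pi_\Lambda(l)$ for $l\geq0$, are universal polynomials in $p_1,p_2,\dots$, homogeneous of weights $q^k-1$ and $l$ respectively.
\item If $\Lambda\subseteq A$, evaluation at $\Xi,\Xi^{(1)},\dots,\Xi^{(m)}$ is an isomorphism $\C\otimes\Lambda\to\C^{m+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expanding $w/e_\Lambda(w)=\sum_{a\in\Lambda}w/(w-a)$ at $w=\infty$ gives (1). Expanding it at $w=0$ gives $w/e_\Lambda(w)=1-\sum_{l\geq1}\pi_\Lambda(l)w^l$. Hence $\pi_\Lambda(l)$ is a homogeneous polynomial in the coefficients of $e_\Lambda$. Moreover, $-p_k$ is the coefficient of $w^{q^k}$ plus a polynomial in the previous ones. Inverting this triangular system proves (2). Statement (3) is the nonvanishing of the Moore determinant of a basis of $\Lambda$.
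\end{proof}

\section{Power sums and chains}\label{chains}

In this section we bound the valuation of $S_m(s)$ from below. We also show that on every curve the bound is attained, at integral weights, for at least one ideal (Proposition \ref{good ideal}).

\subsection{The multinomial expansion}

\begin{Def}
An \emph{$m$-chain} for $y\in\Z_p$ is a tuple $\kappa=(\kappa_0,\dots,\kappa_{m-1})$ of positive multiples of $q-1$ whose base $p$ digits add up, in each position, to at most the digit of $-y$. With $K_l:=\kappa_0+\dots+\kappa_{l-1}$, its \emph{cost} is
\[\sum_{i=0}^{m-1}(j_m-j_i)\kappa_i=\sum_{l=1}^m(j_l-j_{l-1})K_l,\]
and its \emph{standard cost} is $K_1+\dots+K_m$. We denote the least cost by $\mu_m(y)$ and the least standard cost by $\nu_m(y)$. Both are $+\infty$ if there is no chain.
\end{Def}

Chains of every length exist if $-y\notin\N$. We have $\nu_m\leq\mu_m$, with equality if $I$ is regular. The sum $K_l$ has no carries, so its base $q$ digits add up to at least $l(q-1)$. Therefore
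\begin{equation}\label{K bound}
K_l\geq q^l-1\qquad\text{and}\qquad\nu_m\geq\nu_{m-1}+q^m-1.
\end{equation}

\begin{lemma}\label{lower}
We have $v(S_m(s))\geq\sigma j_m+\mu_m(y)$, with equality if only one chain has cost $\mu_m(y)$. Moreover,
\begin{equation}\label{s_m}
v(s_m)=j_m+\sum_{l=1}^m(j_l-j_{l-1})(q^l-1).
\end{equation}
\end{lemma}
\begin{proof}
Write $a=a_m+\sum_{i<m}c_ia_i$. Then
\begin{equation}\label{expansion}
a^{-s}=a_m^{-s}\sum_{\kappa\in\N^m}\binom{-y}{\kappa_0,\dots,\kappa_{m-1}}\prod_{i<m}\Big(\frac{c_ia_i}{a_m}\Big)^{\kappa_i}.
\end{equation}
The sum $\sum_{c\in\F_q}c^\kappa$ is $-1$ if $\kappa$ is a positive multiple of $q-1$, and $0$ otherwise. By Lucas' theorem, the terms which survive the summation over the $c_i$ are exactly those indexed by chains. The valuation of such a term is $\sigma j_m$ plus the cost. For $y=1$, the chain $\kappa_i=(q-1)q^i$ is the only one with $K_l=q^l-1$ for all $l$, which gives (\ref{s_m}).
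\end{proof}

We use the following theorem (\cite[Thms. 1.1 and 1.2]{Sheats}, see also \cite{KU}). The uniqueness is stated there for positive integers in place of $-y$. This is no restriction, since chains of bounded cost involve finitely many digits.

\begin{teo}[Sheats]\label{Sheats}
Let $-y\notin\N$. For every $m$, exactly one $m$-chain has standard cost $\nu_m(y)$. The sequence $(\nu_m(y)-\nu_{m-1}(y))_{m\geq1}$ is strictly increasing.
\end{teo}

\begin{Def}
For $-y\notin\N$, the \emph{defect} of $I$ is $\Delta_m(I,y):=v(S_m(s))-\sigma j_m-\nu_m(y)$. It lies in $\N\cup\{+\infty\}$ and does not depend on $x$.
\end{Def}

\begin{ex}\label{tie}
Let $q=4$ and $(j_0,j_1,j_2)=(0,44,45)$, as for $I=A$ at a non-Weierstrass point in genus $43$. Let $n=2^{20}-693$, so that the binary expansion of $-n$ starts with $1+4+16+32+128+512$. The cost of a $2$-chain is $45\kappa_0+\kappa_1$. Its minimum $1617$ is attained exactly at $(21,672)$ and $(33,132)$. The two leading terms of $S_2(n)$ cancel.
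\end{ex}

\subsection{Ideals with bounded defect}

\begin{lemma}\label{easy}
Let $-y\notin\N$. If $I$ is regular, then $\Delta_m(I,y)=0$ for all $m$. If $q=p$, then $\Delta_m(I,y)$ is finite and constant for $m\geq g$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lower} and Theorem \ref{Sheats}. For the second we argue as in \cite{DV}. Write $-y$ as a sum of powers of $p$, each repeated according to its digit. In any chain, $K_l$ is at least the sum $K_l^*$ of the $(p-1)l$ smallest of these powers. Exactly one chain has $K_l=K_l^*$ for all $l$. Hence $\Delta_m=\sum_{l\leq m}(j_l-j_{l-1}-1)K_l^*$, and the terms with $l>g$ vanish.
\end{proof}

The next lemma is only needed for elliptic curves over $\F_4$ with a single rational point.

\begin{lemma}\label{F4}
Let $q=4$, $g=1$, $I=A$ and $n\geq1$. Then $\Delta_m(I,n)$ is bounded for $m\geq3$.
\end{lemma}
\begin{proof}
The cost is $(m+1)\kappa_0+\sum_{i\geq1}(m-i)\kappa_i$. Call \emph{digits} the powers of $2$ occurring in $-n$. Both nonzero residues modulo $3$ occur among them infinitely often. A chain is a sequence of disjoint, nonempty, finite sets of digits, each with sum divisible by $3$. Let $t_1$ be the smallest digit, $t_2<t_3$ the next two in its residue class, and $t'$ the smallest digit in the other class.

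Consider a chain minimizing $\sum_iw_i\kappa_i$, for any weights $w_0>\dots>w_{m-1}>0$. No proper nonempty subset of $\kappa_0$ has sum divisible by $3$, because we could discard it. So $\kappa_0$ consists of two digits with different residues, or of three with the same residue. Moreover, no subset of $\kappa_0$ has sum larger than, and congruent to, a digit outside $\kappa_0$, because we could exchange the two. It follows that $t_1$ belongs to $\kappa_0$, and that
\[\kappa_0=t_1+t',\qquad\text{or}\qquad\kappa_0=t_1+t_2+t_3\ \text{ and }\ t'>t_3.\]
Applied to the standard cost, this shows that $\mu_m-\nu_m$ is bounded.

It remains to see that only one chain has cost $\mu_m$. Once $\kappa_0$ is fixed, the other entries minimize the standard cost for the remaining digits, so they are determined by Theorem \ref{Sheats}. Suppose that both values of $\kappa_0$ occur. Then $t'>t_3$, so all digits except $t_1$ and $t_2$ are divisible by $t_3$. If $\kappa_0=t_1+t'$, the exchange argument above shows that $t_2$ belongs to $\kappa_1$. Modulo $t_3$, the two costs are therefore $(m+1)t_1+(m-1)t_2$ and $(m+1)(t_1+t_2)$. They differ, since $t_3\geq4t_2$.
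\end{proof}

\begin{prop}\label{good ideal}
For every $(X,\infty)$ and every $n\geq1$, there is an ideal $I$ such that $\Delta_m(I,n)$ is bounded for $m\gg0$. If $q\geq5$, there is a regular ideal.
\end{prop}
\begin{proof}
Ballet and Le Brigand \cite{BL} proved that every curve of genus $g\geq2$ over $\F_q$, with $q\geq4$, has a non-special divisor of degree $g-1$. Such a divisor obviously exists if $g=0$. If $g=1$, it exists unless $\#X(\F_q)=1$, which forces $q\leq4$ by Hasse's bound. The cases without a regular ideal are thus covered by Lemma \ref{easy} for $q\leq3$, and by Lemma \ref{F4} for $q=4$.
\end{proof}

\section{Interpolation on the Hilbert class curve}\label{interpolation}

In this section we express the power sums of all ideals through a single rational function (Proposition \ref{Psi}), and we deduce Theorem \ref{C}.

\subsection{A shtuka function with two moving points}

For $m\geq g$ we consider the truncated zeta function
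\[z_m:=\sum_{a\in I_{m+1}\setminus\{0\}}a^{-1}\otimes a,\]
whose divisor was computed in \cite{CNP} for $I=A$ and in \cite[Section 5.1]{Ferraro} in general. We recall the argument. By Lemma \ref{subspace}(1), $z_m(\Xi)=-1$ and $z_m$ vanishes at $\Xi^{(1)},\dots,\Xi^{(m)}$. Its leading coefficient at $\infty$ is $-s_m\neq0$. Hence
\begin{equation}\label{div z}
\Div(z_m)=\Xi^{(1)}+\dots+\Xi^{(m)}+I+W_m-j_m\infty,
\end{equation}
with $W_m$ effective of degree $g$ and prime to $\infty$. Lemma \ref{subspace}(3) gives $h^0(W_m)=1$, so $h^0(W_m-\infty)=0$. The function $F_m:=s_m^{q-1}z_m/z_m^{(1)}$ is then characterized by
\begin{equation}\label{F_m}
\Div(F_m)=\Xi^{(1)}-\Xi^{(m+1)}+W_m-W_m^{(1)},\qquad F_m(\infty)=1.
\end{equation}
Set $G_{k,m}:=\big(F_mF_m^{(1)}\cdots F_m^{(k-1)}\big)^{-1}$. Iterating the definition of $F_m$ gives $z_m^{(k)}=s_m^{q^k-1}G_{k,m}z_m$. So $G_{k,m}$ is regular at $\Xi$, and
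\begin{equation}\label{p_k}
p_k(I_{m+1})=s_m^{q^k-1}\,G_{k,m}(\Xi).
\end{equation}

\begin{lemma}\label{Q_n}
For every $n\geq1$ there is a polynomial $Q_n$ over $\F_p$, depending only on $q$ and $n$, such that $S_m(n)=s_m^n\,Q_n\big(G_{1,m}(\Xi),G_{2,m}(\Xi),\dots\big)$ for all $m\geq g$.
\end{lemma}
\begin{proof}
Write $e_m:=e_{I_m}$. We have $\sum_{a\in I_m^+}(a-w)^{-1}=e_m(a_m-w)^{-1}$. In particular $s_m=e_m(a_m)^{-1}$, and
\[\sum_{n\geq1}S_m(n)w^{n-1}=\frac{s_m}{1-s_me_m(w)},\qquad e_{m+1}=e_m-s_m^{q-1}e_m^q.\]
The second identity holds because both sides have the same degree, the same roots and the same linear term. It expresses the coefficients of $e_m$ recursively through $s_m$ and those of $e_{m+1}$. Give $s_m$ weight $1$. By Lemma \ref{subspace}(2), $S_m(n)$ is a universal polynomial in $s_m$ and the $p_k(I_{m+1})$, homogeneous of weight $n$. We conclude by (\ref{p_k}).
\end{proof}

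Let $\Y\to X$ be the pullback of the Lang isogeny of $\A$:
\[\Y:=\{(P,L)\in X\times\A\ |\ L-L^{(1)}=[P-\infty]\}.\]
It is an \'etale Galois cover with group $\A(\F_q)$. It is geometrically irreducible, because connected \'etale covers of a Jacobian stay connected over the curve (\cite[Prop. 9.1]{Milne}). The point $o:=(\infty,0)$ is $\F_q$-rational, and $u$ is a uniformizer at $o$. By Hensel's lemma, there is a unique point $\eta=(\Xi,L_0)\in\Y(\K)$ which reduces to $o$. We set
\[\eta_I:=(\Xi,\,L_0+[I-d\infty])\in\Y(\K).\]

\begin{prop}\label{Psi}
For every $n\geq1$ there is a rational function $\Psi_n\in\F_q(\Y\times\Y)$ such that, for every ideal $I$ and all $m\gg0$, it is regular at $(\eta_I,\eta^{(m)})$ and
\[S_m(n)=s_m^n\,\Psi_n(\eta_I,\eta^{(m)}).\]
\end{prop}
\begin{proof}
The point $(\eta_I,\eta^{(m)})$ lies over the generic point of a curve in $\Y\times\Y$ on which the two copies of $u$ satisfy $u_2=u_1^{q^m}$. These curves are distinct for distinct $m$. So every dense open subset of $\Y\times\Y$ contains $(\eta_I,\eta^{(m)})$ for $m\gg0$.

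Denote a point of $\Y\times\Y$ by $((P_1,L_1),(P_2,L_2))$. Let $U$ be the open set on which the class $(L_2-L_1)^{(1)}+(g-1)\infty$ has no sections. Over $U$, the class $(L_2-L_1)^{(1)}+g\infty$ contains a unique effective divisor $W$. It is prime to $\infty$ and it varies algebraically. At $(\eta_I,\eta^{(m)})$, by (\ref{div z}), we have
\[(L_2-L_1)^{(1)}=L_0^{(m+1)}-L_0^{(1)}-[I-d\infty]=-\sum_{i=1}^m[\Xi^{(i)}-\infty]-[I-d\infty]=[W_m-g\infty].\]
Therefore this point lies in $U$, and there $W=W_m$. In particular $U$ is dense.

The definition of $\Y$ gives $W-W^{(1)}\sim P_2^{(1)}-P_1^{(1)}$. Over the field $\F_q(\Y\times\Y)$ there is thus a unique function $F$ on $X$ with
\[\Div(F)=P_1^{(1)}-P_2^{(1)}+W-W^{(1)},\qquad F(\infty)=1.\]
Set $G_k:=(F\cdots F^{(k-1)})^{-1}$ for the finitely many $k$ occurring in $Q_n$. After shrinking $U$, the function $F$ specializes at every point of $U$ to a function with the specialized divisor and with value $1$ at $\infty$. We may also assume that the order and the leading coefficient of each $G_k$ at $P_1$ are compatible with specialization.

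By (\ref{F_m}), for $m\gg0$ the function $F$ specializes to $F_m$ at $(\eta_I,\eta^{(m)})$, and so $G_k$ specializes to $G_{k,m}$. The latter is regular at $\Xi$. Hence $G_k$ is regular at $P_1$, and $G_k(P_1)$ specializes to $G_{k,m}(\Xi)$. By Lemma \ref{Q_n} we can take $\Psi_n:=Q_n(G_1(P_1),G_2(P_1),\dots)$.
\end{proof}

\subsection{Comparison of the ideal classes}

\begin{teo}\label{defect}
Let $n\geq1$. For every $(X,\infty)$ and every nonzero ideal $I$, the defect $\Delta_m(I,n)$ is finite and constant for $m\gg0$. Moreover, there is a positive integer $\lambda_n\equiv n\bmod(q-1)$, depending only on $q$ and $n$, such that
\begin{equation}\label{slopes}
n+\nu_m(n)-\nu_{m-1}(n)=\lambda_nq^{m-1}\qquad\text{for }m\gg0.
\end{equation}
\end{teo}
\begin{proof}
By Proposition \ref{good ideal}, $\Psi_n\neq0$. Let $\alpha\in\Z$ be the order of $\Psi_n$ along the \emph{irreducible} divisor $\Y\times\{o\}$, and write $\Psi_n=u_2^\alpha\Psi'$. For every $I$, the point $(\eta_I,o)$ lies over the generic point of this divisor. So $\Psi'$ is regular and nonzero at $(\eta_I,o)$. Since $\eta^{(m)}$ converges to $o$ in $\Y(\K)$, we get
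\[v\big(\Psi_n(\eta_I,\eta^{(m)})\big)=\alpha q^m+v\big(\Psi'(\eta_I,o)\big)\qquad\text{for }m\gg0.\]
By (\ref{s_m}), $v(s_m)-v(s_{m-1})=q^m$ for $m>g$. Set $\lambda(X):=(q-1)\alpha+nq$. Proposition \ref{Psi} yields
\begin{equation}\label{rate}
v(S_m(n))=\frac{\lambda(X)}{q-1}\,q^m+c_I\qquad\text{for }m\gg0,
\end{equation}
where $c_I$ is a constant and $\lambda(X)$ does not depend on $I$.

For the projective line and $I=A$, the left hand side of (\ref{rate}) equals $nm+\nu_m(n)$ by Lemma \ref{easy}. This proves (\ref{slopes}) with $\lambda_n:=\lambda(\mathbb{P}^1)$, which is positive and congruent to $n$ modulo $q-1$. For an arbitrary curve, subtracting the two instances of (\ref{rate}) gives
\[\Delta_m(I,n)=\frac{\lambda(X)-\lambda_n}{q-1}\,q^m+c'_I\qquad\text{for }m\gg0.\]
By Proposition \ref{good ideal}, the left hand side is bounded for one ideal. Hence $\lambda(X)=\lambda_n$, and the defect is eventually constant for all ideals.
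\end{proof}

This is the first statement of Theorem \ref{C}. The second follows from it, because the coefficient of $x^{-j_m}$ in $Z_I(x,n)$ has valuation $\nu_m(n)+\Delta_m(I,n)$. By Theorem \ref{Sheats}, the Newton polygon eventually has sides of length $1$ and slopes $\nu_m(n)-\nu_{m-1}(n)$.

\begin{oss}
Let $q=p$, and write the sum of the base $p$ digits of $n-1$ as $(p-1)b+r$, with $0\leq r\leq p-2$. In the notation of Lemma \ref{easy}, $n+K_m^*=(r+1)p^{m+b}$ for $m\gg0$. Hence $\lambda_n=(r+1)p^{b+1}$.
\end{oss}

\section{The Riemann hypothesis on the curve}\label{zeros}

We now pass from power sums to the zeros of $\zeta_I(s)$, and we prove Theorems \ref{A} and \ref{D}.

\subsection{The coefficients of the zeta function}

Let $c_k(a)\in\F_q$ be the coordinate of $a\in I$ along $a_k$. Then
\[\zeta_I(s)=\sum_{k\geq0}C_k\otimes a_k,\qquad C_k:=S_k(s)+\sum_{m>k}\ \sum_{a\in I_m^+}c_k(a)a^{-s}.\]

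\begin{lemma}\label{coefficients}
The series defining $C_k$ converges. If $\sigma+q^k-1>0$, then
\[v(C_k-S_k(s))\geq\sigma j_k+\mu_k(y)+(\sigma+q^k-1).\]
\end{lemma}
\begin{proof}
Fix $m>k$, multiply (\ref{expansion}) by $c_k$, and sum over $c_0,\dots,c_{m-1}$. In a surviving term, the $\kappa_i$ add up without carries, and $\kappa_i$ is a positive multiple of $q-1$ for every $i\neq k$. Hence $(\kappa_0,\dots,\kappa_{k-1})$ is a $k$-chain, and $K_l\geq q^{l-1}-1$ for $l>k$. The valuation of the term is therefore at least
\[\sigma j_k+\mu_k(y)+\sum_{l=k+1}^m(j_l-j_{l-1})(\sigma+q^{l-1}-1).\]
Both claims follow.
\end{proof}

By (\ref{K bound}), $v(C_k)$ grows at least exponentially, so $\zeta_I(s)$ is entire.

\begin{prop}\label{polygon}
Let $-y\notin\N$, and suppose that $\Delta_m(I,y)$ is finite and constant for $m\gg0$. Let $E\subseteq\C$ be a complete subfield containing $\K$ and $x$, and set
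\[\delta_k:=\sigma+\nu_k(y)-\nu_{k-1}(y).\]
\begin{enumerate}
\item For $k\gg0$, $\zeta_I(s)$ has exactly one zero of depth $\delta_k$, which is simple and $E$-rational. It has only finitely many other zeros.
\item If $I$ is regular and $\sigma>0$, the first statement holds for all $k\geq1$, and there are no other zeros in $\D$. The part of $\Zer_I(s)$ outside $\D$ has degree $g$, and it reduces to the divisor $D_I:=\Div(a_0)-I+j_0\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Delta$ be the eventual value of the defect. Choose $k_0$ such that, for $k\geq k_0$, we have $\Delta_k=\Delta$, $j_{k+1}=j_k+1$ and $\sigma+q^k-1>\Delta$. By Lemma \ref{coefficients},
\[v(C_k)=\sigma j_k+\nu_k(y)+\Delta\qquad\text{for }k\geq k_0.\]
The differences of this sequence are the $\delta_k$. They are positive by (\ref{K bound}), and strictly increasing by Theorem \ref{Sheats}.

The function $t=u(P)$ identifies $\D$ with the open unit disc, and $a_k\in t^{-j_k}(1+t\F_q[[t]])$. Write $\zeta_I(s)=\sum_{j\in\Z}B_jt^{-j}$ on $\D\setminus\{\infty\}$. Each $B_j\in E$ is an $\F_q$-linear combination of the $C_k$ with $j_k\geq j$, and $C_k$ occurs in $B_{j_k}$ with coefficient $1$. Thus $v(B_{j_k})=v(C_k)$ for $k\geq k_0$, and $v(B_j)\geq\min_kv(C_k)$ for all $j$.

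At large depth, the terms with $j<j_{k_0}$ are smaller than the term with $j=j_{k_0}$. So the Newton polygon eventually has sides of length $1$ and slopes $\delta_k$, and each side gives one simple $E$-rational zero. The remaining zeros lie in a connected affinoid on which $\zeta_I(s)$ is not identically zero, so they are finite in number. This proves (1).

Under the hypotheses of (2) we can take $\Delta=0$ and $k_0=0$. Then $v(B_j)\geq v(B_{j_0})$ for $j<j_0$, so these terms are negligible at every positive depth. Finally, $C_0^{-1}\zeta_I(s)$ is an element of $\mathcal{O}_{\C}\hat\otimes I$ which reduces to $a_0$. By Weierstrass preparation, the number of points of $\Zer_I(s)$ in any residue disc other than $\D$ is the multiplicity of the corresponding point in $D_I$. This divisor has degree $j_0-d=g$.
\end{proof}

\subsection{Consequences}

\begin{teo}\label{RH}
Let $n\geq1$ and let $I$ be any nonzero ideal. For $k\gg0$, $\zeta_I(n)$ has exactly one zero of depth $\lambda_nq^k$, which is simple and $\K$-rational. It has only finitely many other zeros.
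\end{teo}
\begin{proof}
By Theorem \ref{defect}, Proposition \ref{polygon} applies with $E=\K$, and $\delta_{k+1}=\lambda_nq^k$ for $k\gg0$.
\end{proof}

\begin{teo}\label{all exponents}
Let $-y\notin\N$. If $I$ is regular or $q=p$, the conclusion of Proposition \ref{polygon}(1) holds. If $I$ is regular and $\sigma>0$, so does that of Proposition \ref{polygon}(2).
\end{teo}
\begin{proof}
The hypothesis on the defect holds by Lemma \ref{easy}.
\end{proof}

\section{The critical weights}\label{section critical}

In this section $n$ is critical. We show that the divisors $\Zer_I(n)$ of the different ideal classes are Galois conjugate. The simplicity of the zeros can then be checked on a single class. We use the following result, in the notation of this paper (\cite[Thm. C and Sections 4.3, 5.2]{Ferraro}; for $g=0$ it is Pellarin's identity \cite{Pel12}).

\begin{teo}[Ferraro]\label{Ferraro}
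Fix an embedding $H\subseteq\K$. For every nonzero ideal $I$ there are a constant $\rho_I\in\C^\times$, an effective $H$-rational divisor $V_*$ of degree $g$ without $\overline{\F}_q$-rational points, and a function $f_*\in H(X)$, such that
\[\Div(f_*)=V_*-V_*^{(1)}+\Xi-\infty\qquad\text{and}\qquad f_*^{(1)}\,\zeta_I(1)^{(1)}=\rho_I^{q-1}\,\zeta_I(1).\]
The pair $(V_*,f_*)$ depends only on the class of $I$, and $\Gal(H/K)$ permutes these pairs transitively.
\end{teo}

\subsection{Conjugacy of the zeros}

\begin{lemma}\label{weight one}
We have $\Zer_I(1)=V_*^{(1)}+\sum_{k\geq1}\Xi^{(k)}$.
\end{lemma}
\begin{proof}
Let $R$ be the difference of the two sides. By Theorem \ref{Ferraro}, $R^{(1)}=R$. If $P$ lies in the support of $R$, so do all the points $P^{(-k)}$ with $k\geq0$. They lie in an affinoid, so they are finite in number, and $P\in X(\overline{\F}_q)$. Such a point does not occur on the right hand side, so it remains to see that it does not occur in $\Zer_I(1)$.

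Dividing by a local equation of $I$ and evaluating at $P$ defines a nonzero $\F_q$-linear map $\ell:I\to\overline{\F}_q$. If $P$ were in $\Zer_I(1)$, we would have $\sum_kC_k\ell(a_k)=0$. But Lemmas \ref{lower} and \ref{coefficients} give $v(C_k)=v(s_k)$, and these valuations are distinct by (\ref{s_m}).
\end{proof}

Functional identities in more general settings are studied in \cite{HYY}. We need one in which the dependence on the ideal class is explicit. Set $\Gamma_0:=1$ and $\Gamma_k:=(f_*^{(1)}\cdots f_*^{(k)})^{-1}$, and let $N$ be the least integer with $q^N>n$.

\begin{prop}\label{identity}
There are polynomials $\gamma_0,\dots,\gamma_{N-1}$ over $\F_p$, depending only on $q$ and $n$, such that
\[\zeta_I(n)=\rho_I^{n-1}\,R_{I,n}\,\zeta_I(1),\qquad R_{I,n}:=\sum_{k<N}\gamma_k\big(\Gamma_1(\Xi),\Gamma_2(\Xi),\dots\big)\,\Gamma_k\in H(X).\]
Moreover, $\zeta_I(n)$ vanishes at $\Xi^{(i)}$ for all $i\geq N$.
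\end{prop}
\begin{proof}
Let $m\geq\max(N,g)$, let $\pi:=\pi_{I_{m+1}}$, and set $z_{m,n}:=\sum_{a\in I_{m+1}\setminus\{0\}}a^{-n}\otimes a$. We have
\[z_{m,n}(\Xi^{(i)})=\pi(n-q^i),\qquad z_m^{(k)}(\Xi^{(i)})=\pi(q^k-q^i).\]
By Lemma \ref{subspace}(1), the first value is $0$ for $N\leq i\leq m$. The second is $0$ for $k<i\leq m$, and it is $-1$ for $i=k$. Hence the system
\[\sum_{k=i}^{N-1}\gamma_k\,\pi(q^k-q^i)=\pi(n-q^i)\qquad(0\leq i<N)\]
is triangular. By Lemma \ref{subspace}(2), its solution $\gamma_k$ is a universal polynomial in the $p_l(I_{m+1})$, homogeneous of weight $n-q^k$. By Lemma \ref{subspace}(3), $z_{m,n}=\sum_{k<N}\gamma_kz_m^{(k)}$.

Let $m\to\infty$. Since $n$ is critical, $z_{m,n}$ tends to $-\zeta_I(n)$, and $p_l(I_{m+1})$ tends to $Z_I(q^l-1)$. We get
\[\zeta_I(n)=\sum_{k<N}\gamma_k\big(Z_I(q-1),Z_I(q^2-1),\dots\big)\,\zeta_I(1)^{(k)}.\]
Theorem \ref{Ferraro} gives $\zeta_I(1)^{(k)}=\rho_I^{q^k-1}\Gamma_k\zeta_I(1)$. Since $\zeta_I(1)(\Xi)=1$, the function $\Gamma_k$ is regular at $\Xi$, and $Z_I(q^k-1)=\rho_I^{q^k-1}\Gamma_k(\Xi)$. The identity follows by homogeneity. The last claim holds because $\zeta_I(1)^{(k)}$ vanishes at $\Xi^{(i)}$ for $i>k$.
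\end{proof}

\begin{cor}\label{conjugate}
For any two nonzero ideals $I$ and $J$, some automorphism of $\overline K$ over $K$ carries $\Zer_I(n)$ to $\Zer_J(n)$.
\end{cor}
\begin{proof}
Away from $\infty$ we have $\Zer_I(n)=V_*^{(1)}+\sum_{k\geq1}\Xi^{(k)}+\Div(R_{I,n})$. An automorphism over $K$ fixes $\Xi$ and commutes with twisting. If it carries the pair $(V_*,f_*)$ of $I$ to that of $J$, it therefore carries $R_{I,n}$ to $R_{J,n}$.
\end{proof}

\begin{cor}\label{converse}
For an arbitrary weight $n\geq1$, the quotient $\zeta_I(n)/\zeta_I(1)$ is a rational function if and only if $n$ is critical.
\end{cor}
\begin{proof}
If the quotient is rational, Lemma \ref{weight one} and Theorem \ref{RH} show that $\lambda_n$ is a power of $q$. Hence $n\equiv\lambda_n\equiv1\bmod(q-1)$. The converse is Proposition \ref{identity}.
\end{proof}

\subsection{Simplicity of the zeros}

Let $b_n$ be the number of indices $k\geq1$ for which $n+\nu_k(n)-\nu_{k-1}(n)$ is not a power of $q$.

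\begin{teo}\label{critical}
Let $n$ be critical and let $I$ be any nonzero ideal.
\begin{enumerate}
\item If $A$ has a regular ideal, then $\Zer_I(n)=\sum_{i\geq N}\Xi^{(i)}+\mathcal{N}$, where $\mathcal{N}$ is an effective $H$-rational divisor of degree $g+b_n$. It contains none of the $\Xi^{(i)}$ with $i\geq N$, and at least $b_n$ of its points are simple.
\item If $\#X(\F_q)\geq2g$, then $A$ has a regular ideal and $\Zer_I(n)$ is reduced. Moreover, for a suitable embedding of $H$ in $\K$, all the points of $\mathcal{N}$ are $\K$-rational.
\end{enumerate}
\end{teo}
\begin{proof}
By Lemma \ref{weight one} and Proposition \ref{identity}, $\mathcal{N}:=\Zer_I(n)-\sum_{i\geq N}\Xi^{(i)}$ is effective, finite and $H$-rational. By Corollary \ref{conjugate}, it suffices to prove the other claims for one ideal of our choice.

For (1), take $I$ regular and apply Proposition \ref{polygon}(2). The zeros in $\D$ are simple, and there is one for each of the distinct depths $\delta_k=n+\nu_k(n)-\nu_{k-1}(n)>n$. The trivial zeros account for exactly those depths which are powers of $q$. This leaves $b_n$ simple zeros in $\D$, and $g$ zeros outside $\D$.

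For (2), recall that a nonzero regular differential has at most $2g-2$ zeros, while $X$ has at least $2g-1$ rational points other than $\infty$. We can therefore choose distinct rational points $P_1,\dots,P_g\neq\infty$ one at a time, each imposing a new condition on regular differentials. Let $D:=P_1+\dots+P_g$. A differential with at most a simple pole at $\infty$ is regular, so Riemann--Roch gives $h^0(D-\infty)=0$.

Choose $I$ with $I-d\infty\sim g\infty-D$. Then $I$ is regular and $D_I=D$. By Proposition \ref{polygon}(2), the $g$ zeros outside $\D$ lie in $g$ distinct rational residue discs. Hence they are simple and $\K$-rational, like the zeros in $\D$.
\end{proof}

Together with Proposition \ref{good ideal}, this proves Theorem \ref{B}. By the Hasse--Weil bound, the hypothesis of (2) holds whenever $q\geq(2g+1)^2$.

\section{A functional equation in the weight}\label{section FE}

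Write $w\prod_{a\in I\setminus\{0\}}(1-w/a)=\sum_{i\geq0}\epsilon_iw^{q^i}$. This series vanishes on $I$, so for every $m$ we have $\sum_i\epsilon_iS_m(s-q^i)=0$. The only question is whether these identities can be summed over $m$.

\begin{teo}\label{FE}
If $s=(x,y)$ and $y\neq1$, then $\sum_{i\geq0}\epsilon_iZ_I(s-q^i)=0$.
\end{teo}
\begin{proof}
It suffices to show that $\epsilon_iS_m(s-q^i)$ tends to $0$ as $i+m\to\infty$. The coefficient $\epsilon_i$ is, up to sign, the elementary symmetric function of degree $q^i-1$ in the inverses of the nonzero elements of $I$. Hence
\[v(\epsilon_i)-q^ij_m\ \geq\ \vartheta_{i,m}:=\sum_{a\in I_i\setminus\{0\}}\deg a-q^ij_m.\]
We have $\vartheta_{i+1,m}-\vartheta_{i,m}=(q^{i+1}-q^i)(j_i-j_m)$, and $\vartheta_{m,m}=-v(s_m)$ by (\ref{s_m}). Let $K_m$ be minimal among the $m$-chains for $y-q^i$; if there is none, $S_m(s-q^i)=0$. Lemma \ref{lower} and (\ref{K bound}) give
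\[v\big(\epsilon_iS_m(s-q^i)\big)\geq(\sigma-1)j_m+(\vartheta_{i,m}-\vartheta_{m,m})+(K_m-q^m+1),\]
where the last two brackets are nonnegative.

The first of them is at least $q^m-q^{m-1}$ if $i<m$, and at least $q^i-q^{i-1}$ if $i\geq m+2$. Suppose now that $i\in\{m,m+1\}$. Since $y\neq1$, the base $q$ digit of $-y$ in some position $t$ is less than $q-1$. For $m>t$, the same is true of $q^i-y$, and hence of $K_m$. As the digits of $K_m$ add up to at least $m(q-1)$, we get $K_m\geq2q^m-1-q^t$. In all cases the valuation tends to infinity.
\end{proof}

\begin{oss}
We have $Z_I(0)=1$, and $Z_I(-l)=0$ for every positive multiple $l$ of $q-1$, by Lemma \ref{subspace}(1). At $s=1$ the sum therefore equals $1$, so some restriction on $s$ is necessary. At $s=n+1$, with $n$ a positive multiple of $q-1$, the sum is finite, and it computes $Z_I(n)$ recursively from the $\epsilon_i$. For $I=\F_q[\theta]$, with Carlitz period $\tilde\pi$, we have $\epsilon_1=\tilde\pi^{q-1}/(\theta^q-\theta)$. The case $s=q$ is then the formula of Carlitz:
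\[\sum_{a\text{ monic}}\frac1{a^{q-1}}=\frac{\tilde\pi^{q-1}}{\theta-\theta^q}.\]
\end{oss}

\end{document}
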